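\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[T1]{fontenc}
\usepackage[a4paper,margin=2cm]{geometry}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb R}
\newcommand{\N}{\mathbb N}
\newcommand{\G}{\mathbb G}
\newcommand{\B}{\mathbb B}
\newcommand{\g}{\mathfrak g}
\newcommand{\de}{\mathrm d}
\newcommand{\vol}{\operatorname{vol}}
\newcommand{\Ad}{\operatorname{Ad}}
\newcommand{\dcc}{d_{\mathrm{cc}}}
\newcommand{\sfcc}{\mathbb S_{\mathrm{cc}}}
\newcommand{\nsf}[1]{\lVert #1\rVert_{\mathrm{sf}}}
\newcommand{\Nb}{\mathcal N}
\newcommand{\Y}{\mathcal Y}
\newcommand{\Z}{\mathcal Z}

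\begin{document}

\title[Sub-Finsler spheres in step at most 3]{Euclidean rectifiability of sub-Finsler spheres in Carnot groups of step at most 3}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We consider Carnot groups of step at most $3$, of any rank, with an arbitrary norm on the first layer. We prove that their metric spheres have finite Euclidean Minkowski content of codimension one and are Euclidean rectifiable. This establishes a conjecture of Le Donne and Nalon up to step $3$. The proof combines interior cones, produced by second-order variations of geodesics, with a symplectic volume bound for almost abnormal covectors.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

The unit sphere of a sub-Finsler Carnot group is a Lipschitz hypersurface near each point that is reached only by regular geodesics \cite{LNG}. At the end-points of abnormal geodesics it can have cusps \cite{BL,LNG}, and such geodesics exist in every group of step at least $3$. For a group of step $s$ and topological dimension $d$, the H\"older continuity of the distance only bounds the Euclidean Hausdorff dimension of the sphere by $d-1/s$, see \cite{LNG}. We are concerned with the following much stronger property.

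\begin{definition}
A subset of $\R^d$ is \emph{Euclidean $k$-rectifiable} if it has finite $\mathcal H^k$-measure and is covered, up to an $\mathcal H^k$-null set, by countably many Lipschitz images of subsets of $\R^k$.
\end{definition}

Le Donne and Nalon proved that sub-Finsler spheres are Euclidean $(d-1)$-rectifiable in the \emph{free} Carnot groups of step $2$ \cite[Theorem~1.2]{LN}. They formulated the same statement for all Carnot groups as \cite[Conjecture~1.4]{LN}. We prove it for every group of step at most $3$ and every norm, in a quantitative form. We work in exponential coordinates and write $\Nb_\varepsilon(E)$ for the open Euclidean $\varepsilon$-neighbourhood of a set $E$.

\begin{theorem}\label{main}
Let $\G$ be a sub-Finsler Carnot group of step at most $3$ and topological dimension $d\ge2$. Then the unit sphere $\sfcc=\{g\in\G:\dcc(0_\G,g)=1\}$ is Euclidean $(d-1)$-rectifiable. More precisely:
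\begin{enumerate}
\item[(i)] there is $C>0$ such that $\vol(\Nb_\varepsilon(\sfcc))\le C\varepsilon$ for every $\varepsilon\in(0,1]$; in particular, $\mathcal H^{d-1}(\sfcc)<\infty$;
\item[(ii)] outside a set of Hausdorff dimension at most $d-2$, the sphere is covered by countably many Lipschitz graphs of codimension one.
\end{enumerate}
The constant $C$ depends on the norm only through its bi-Lipschitz constant with respect to a fixed Euclidean norm.
\end{theorem}

The order $\varepsilon$ in (i) is optimal, since the sphere bounds an open set. Dilations transfer the result to all radii and give the following consequence.

\begin{corollary}\label{BV}
In every sub-Finsler Carnot group of step at most $3$, metric balls have finite Euclidean perimeter, and $\dcc(0_\G,\cdot)$ has locally bounded Euclidean variation.
\end{corollary}

The main content of Theorem~\ref{main} is the finiteness of the measure in step $3$. For earlier work in that step, which concerns particular structures with the $\ell^\infty$ norm, see \cite{BBLS,ALS}. The proof in \cite{LN} uses two facts: the abnormal set has codimension $3$ (see \cite{LMOPV,BNV}), and the Lipschitz constant of the distance is controlled by the reciprocal of the distance from that set. The second fact is proposed for all groups of step $2$ in \cite[Conjecture~1.3]{LN}; we neither use nor prove it. We also need no information on the size of the whole abnormal set. For general smooth distributions, that set can have positive measure \cite{LRT,WZ}.

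Our strategy has three parts. In Section~\ref{cones} we attach to a geodesic a convex body $K$, generated by its first-order variations and by the second-order variations obtained by rescaling its control. We show that the ball contains a cone shaped like $K$ at the end-point. The cone is thin only if the polar of $K$ contains a long covector, which is then almost abnormal to second order. In Section~\ref{covectors} we bound the volume, in the cotangent bundle, of the set of such covectors. The point is that in step $3$ they are almost critical for a single finite-dimensional polynomial map, however irregular the geodesic is. In Section~\ref{final} we combine the two results by a double counting over directions and covectors.

Some of the tools have classical precedents. For bang-bang controls, our rescalings amount to the variations of switching times in \cite{AG}. Deducing bracket identities from many disjointly supported second variations is the idea behind the Goh condition, see \cite{AS}. Lemma~\ref{symplectic} is in the spirit of Yomdin's estimates for near-critical values \cite{Yomdin}. Lemma~\ref{quadrature} iterates Carath\'eodory's theorem, as is done in cubature \cite{LL}.

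We prove nothing in step $4$ or higher. The restriction on the step is used in \eqref{magnus}, which has only one even term, in Lemma~\ref{potential}, and in the exponents of Section~\ref{final}.

\section{Sub-Finsler Carnot groups of step at most 3}\label{setting}

Let $\G$ be a simply connected Lie group with Lie algebra $\g=\g_1\oplus\g_2\oplus\g_3$, where $[\g_1,\g_1]=\g_2$, $[\g_1,\g_2]=\g_3$ and $[\g_1,\g_3]=0$. The last two layers may be trivial. Note that $\g_2\oplus\g_3$ is abelian. Put $d=\dim\g$ and $n=\dim\g_1$. We identify $\G$ with $\g$ by the exponential map, so that the product is polynomial and the Lebesgue measure $\vol$ is bi-invariant. The dilation $\delta_t$ acts on $\g_i$ as multiplication by $t^i$.

Fix a scalar product for which the layers are orthogonal. We write $|\cdot|$ for the norms it induces on $\g$ and $\g^*$, and $\B$ for the closed unit ball of either space. Let $\nsf{\cdot}$ be a norm on $\g_1$ with $C_1^{-1}|b|\le\nsf{b}\le C_1|b|$. Constants $c,C>0$, and those implicit in $O(\cdot)$, depend only on $\G$, its scalar product, $C_1$, and the parameters $N,R,k$ where these occur.

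A control $u\in L^\infty([0,1],\g_1)$ defines the horizontal curve $\gamma=\gamma_u$ with $\gamma(0)=0_\G$ and $\gamma^{-1}\dot\gamma=u$. Its length is $\int_0^1\nsf{u}$, and $d_0(g)=\dcc(0_\G,g)$ is the least length of such a curve ending at $g$. Every $g\in\sfcc$ is the end-point of a \emph{unit-speed geodesic}, that is, of a curve with $\nsf{u}=1$ almost everywhere. We recall that $d_0\circ\delta_t=t\,d_0$ for $t>0$ and that, on bounded sets,
\begin{equation}\label{holder}
|d_0(g)-d_0(g')|\le C|g-g'|^{1/3},
\end{equation}
see for instance \cite[Section~2]{LNG}.

For a second control $u'$ we have $\gamma_{u+u'}=\chi\gamma$, where $\chi(0)=0_\G$ and $\chi^{-1}\dot\chi=\Ad_\gamma u'$. Therefore
\begin{equation}\label{firstvar}
\frac{\de}{\de s}\Big|_{s=0}\gamma_{u+su'}(1)\,\gamma(1)^{-1}=\int_0^1\Ad_{\gamma(t)}u'(t)\,\de t .
\end{equation}
Set $\xi(t)=\Ad_{\gamma(t)}u(t)$ and take $u'=\phi u$ with $\phi$ scalar. Since brackets of length four vanish, the Magnus expansion \cite{Magnus} of $\chi(1)$ terminates:
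\begin{equation}\label{magnus}
\gamma_{(1+\phi)u}(1)=\exp\big(M_1(\phi)+M_2(\phi)+M_3(\phi)\big)\,\gamma(1).
\end{equation}
Here $M_3$ is a homogeneous cubic expression in $\phi$, and
\[
M_1(\phi)=\int_0^1\phi\,\xi,\qquad M_2(\phi)=\frac12\iint_{s<t}\phi(s)\phi(t)\,[\xi(s),\xi(t)]\,\de s\,\de t .
\]
For an interval $I\subseteq[0,1]$ we define the compact symmetric convex set
\[
U_I=\Big\{\int_I\phi\,\xi\ :\ |\phi|\le1\Big\}\subseteq\g .
\]
It increases with $I$ and depends continuously on the end-points of $I$.

We shall also write points as $g=\exp(m)\exp(X)$, with $X\in\g_1$ and $m\in\g_2\oplus\g_3$. Consider the vector-valued $1$-form on $\g_1$ given by
\[
\alpha_X(B)=\tfrac12[X,B]+\tfrac13[X,[X,B]] .
\]
The Jacobi identity gives $\de\alpha_X(V,B)=[V,B]+[X,[V,B]]$. Differentiating the exponential, we find $g^{-1}\dot g=\dot X+\Ad_{\exp(-X)}(\dot m-\alpha_X(\dot X))$ along any curve. Equivalently,
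\begin{equation}\label{coordinates}
\dot g\,g^{-1}=\Ad_g\dot X+\dot m-\alpha_X(\dot X).
\end{equation}
In particular, horizontal curves are those with $\dot m=\alpha_X(\dot X)$.

\begin{remark}\label{convex}
We use three elementary facts from convexity.
\begin{enumerate}
\item[(a)] A compact set $E$ contains a basis $(w_j)$ of its span such that $E\subseteq\sum_j[-1,1]w_j$: take a basis of maximal determinant in absolute value. If $E=\{\int\phi\,v:|\phi|\le1\}$ for an integrable map $v$, then $v=\sum_jv_jw_j$ with $\int|v_j|\le1$.
\item[(b)] If $K'\subseteq K$ are symmetric convex bodies in $\g$ and $\vol K'\ge a\vol K$, then $c_0aK\subseteq K'$, where $c_0=c_0(d)>0$.
\item[(c)] A symmetric convex body $K$ and its polar $K^\circ$ satisfy $\vol K\cdot\vol K^\circ\ge c$.
\end{enumerate}
For (b) and (c), use John's theorem to assume $\B\subseteq K\subseteq\sqrt d\,\B$. If $K'$ has inradius $r$, it then lies in a slab of width $2r$ and has volume at most $Cr$.
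\end{remark}

For the rest of the paper we fix
\[
\eta=\frac1{36(2d^2+4d+1)},\qquad L=32d(d+1).
\]

\section{Interior cones}\label{cones}

In this section $\gamma$ is a unit-speed geodesic ending at $g\in\sfcc$, and $\theta\in(0,\frac12]$.

\begin{definition}
An interval $I\subseteq[0,1]$ is \emph{$\theta$-uniform} if it contains $L$ non-overlapping subintervals $J$, called \emph{distinguished}, such that $c_0\theta^\eta U_I\subseteq U_J+\theta^2\B$.
\end{definition}

\begin{lemma}\label{partition}
There is a constant $N_0$, independent of $\gamma$ and $\theta$, such that $[0,1]$ has a partition into at most $N_0$ intervals that are $\theta$-uniform.
\end{lemma}

\begin{proof}
Put $\nu(I)=\vol(U_I+\theta^2\B)$, so that $c\theta^{2d}\le\nu(I)\le C$. Given $I$, call $J\subseteq I$ large if $\nu(J)\ge\theta^\eta\nu(I)$. If $I$ contains $L$ non-overlapping large subintervals, it is $\theta$-uniform by Remark~\ref{convex}(b). Otherwise, starting from the left, repeatedly cut off the shortest large interval. By continuity, this splits $I$ into at most $L$ intervals with $\nu(J)\le\theta^\eta\nu(I)$.

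Start with $[0,1]$ and apply this splitting to every interval that is not $\theta$-uniform. An interval of generation $j$ satisfies $c\theta^{2d}\le C\theta^{j\eta}$. Since $\theta\le\frac12$, the number of generations is bounded.
\end{proof}

Fix such a partition $\Pi_\theta$, and let $K_\theta$ be the convex hull of the compact symmetric set
\begin{equation}\label{defK}
\{\Ad_{\gamma(t)}b:\ t\in[0,1],\ b\in\g_1,\ \nsf{b}\le1\}\ \cup\bigcup_{I\in\Pi_\theta}\{[a,a']:a,a'\in U_I\}.
\end{equation}
Note that $K_\theta\subseteq C\B$. The goal of this section is the following.

\begin{proposition}\label{cone}
There are constants $\theta_0,c_1\in(0,1)$ with the following property. Let $\theta\le\theta_0$, put $\kappa=c_1\theta^{2d\eta}$, and assume that $K_\theta\supseteq r\B$ with $r\ge\theta$. Then there is $v_0\in CK_\theta$ such that
\[
d_0(\exp(\tau v)\,g)<1\qquad\text{for all }v\in v_0+\kappa K_\theta\text{ and }0<\tau\le\kappa r .
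\]
\end{proposition}

The proof uses two kinds of modifications of $\gamma$, which we call \emph{moves}. Each depends on a parameter $s\in[0,1]$.

A move \emph{of the first kind at time $t$} is a vector $\zeta=\Ad_{\gamma(t)}b$ with $b\in\g_1$ and $\nsf{b}\le1$. Inserting the segment $sb$ at time $t$ multiplies the rest of the curve on the left by $\exp(s\zeta)$, and adds at most $s$ to the length.

A move \emph{of the second kind on an interval $J$} is a vector $\zeta=M_2(\phi)$, where $\phi$ vanishes outside $J$ and
\[
|\phi|\le1,\qquad \int\phi=0,\qquad M_1(\phi)=M_3(\phi)=0 .
\]
By \eqref{magnus}, replacing $u$ with $(1+\sqrt s\,\phi)u$ multiplies the part of the curve after $J$ on the left by $\exp(s\zeta)$. It does not change the length. If $J\subseteq I\in\Pi_\theta$, then $\zeta\in d^2K_\theta$, as one sees by expanding $\xi$ in a basis given by Remark~\ref{convex}(a) for $U_I$.

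Moves are \emph{compatible} if their intervals do not overlap and none of their times is interior to one of the intervals. Compatible moves $\zeta_1,\dots,\zeta_d$ can be performed together. Listing them in order of time, we get
\begin{equation}\label{together}
d_0\big(\exp(s_1\zeta_1)\cdots\exp(s_d\zeta_d)\,g\big)\le1+s_1+\dots+s_d,\qquad s_j\in[0,1].
\end{equation}

In each $I\in\Pi_\theta$ we choose $2d$ non-overlapping intervals, called \emph{blocks}, each containing $16(d+1)$ distinguished subintervals.

\begin{lemma}\label{secondkind}
Let $\theta$ be small enough and $I\in\Pi_\theta$. Suppose that $\mu\in\g^*$ satisfies $|\mu|\le1/\theta$ and $\mu([a,a'])=1$ for some $a,a'\in U_I$. Then on each block of $I$ there is a move $\zeta$ of the second kind with $|\mu(\zeta)|\ge c\theta^{2\eta}$.
\end{lemma}

\begin{proof}
If $\phi_1,\phi_2,\dots$ are supported in successive non-overlapping intervals, then
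\begin{equation}\label{cross}
M_2\Big(\sum_i\phi_i\Big)=\sum_iM_2(\phi_i)+\frac12\sum_{i<j}[M_1(\phi_i),M_1(\phi_j)] .
\end{equation}
Put $\lambda=c_0\theta^\eta$. Divide the distinguished subintervals of the block into $4(d+1)$ successive quadruples. On the four intervals of a quadruple, choose functions $\phi_1,\dots,\phi_4$, bounded by $1$, whose images under $M_1$ are within $\theta^2$ of $\lambda a$, $\lambda a'$, $-\lambda a$, $-\lambda a'$, respectively. The functions $\psi^\pm=\phi_1\pm\phi_2+\phi_3\pm\phi_4$ satisfy $|M_1(\psi^\pm)|\le4\theta^2$. By \eqref{cross},
\[
\mu(M_2(\psi^+))-\mu(M_2(\psi^-))=2\lambda^2+O(\theta).
\]
For small $\theta$, one of them therefore satisfies $|\mu(M_2(\psi))|\ge\lambda^2/2$.

Doing this in every quadruple, we obtain functions $\psi_1,\dots,\psi_{2d+2}$, from different quadruples, for which the numbers $\mu(M_2(\psi_i))$ moreover have the same sign. For a unit vector $t\in\R^{2d+2}$, let $\phi_t=\sum_it_i\psi_i$. Then $|\phi_t|\le1$, and \eqref{cross} gives
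\[
|\mu(M_2(\phi_t))|\ge\lambda^2/2-O(\theta^3)\ge\lambda^2/4 .
\]
The map $t\mapsto(\int\phi_t,M_1(\phi_t),M_3(\phi_t))\in\R^{2d+1}$ is continuous and odd. By the Borsuk--Ulam theorem it has a zero, which gives the move.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{cone}]
Write $K=K_\theta$. Apply Remark~\ref{convex}(a) to the first set in \eqref{defK}. This selects at most $d$ moves of the first kind. Discard the blocks that contain one of their times in the interior. Each $I\in\Pi_\theta$ retains at least $d$ blocks.

We choose compatible moves $\zeta_1,\dots,\zeta_d\in CK$ inductively. At step $j$, take $\mu\in\g^*$ vanishing on $\zeta_1,\dots,\zeta_{j-1}$ with $\max_K\mu=1$. Then $|\mu|\le1/r\le1/\theta$, and the maximum is attained on the set \eqref{defK}. If it is attained on the first set, one of the selected moves of the first kind satisfies $|\mu(\zeta_j)|\ge1/d$. Otherwise we apply Lemma~\ref{secondkind} on a block not yet used. In both cases $|\mu(\zeta_j)|\ge c\theta^{2\eta}$.

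In the Euclidean structure given by the John ellipsoid of $K$, each $\zeta_j$ thus lies at distance at least $c\theta^{2\eta}$ from the span of its predecessors. The parallelepiped $Q=\sum_j[-1,1]\zeta_j$ is contained in $CK$ and has volume at least $c\theta^{2d\eta}\vol K$. By Remark~\ref{convex}(b),
\begin{equation}\label{Qfat}
Q\supseteq c\theta^{2d\eta}K\supseteq c\theta^{2d\eta}r\B .
\end{equation}

Relabel the moves in order of time. For $s\in[-1,1]^d$ and small $\tau>0$, define
\[
G_\tau(s)=\delta_{1-3d\tau}\Big(\exp\big(\tau(1+s_1)\zeta_1\big)\cdots\exp\big(\tau(1+s_d)\zeta_d\big)\,g\Big).
\]
By \eqref{together}, we have $d_0(G_\tau(s))\le(1-3d\tau)(1+2d\tau)<1$. Formula \eqref{firstvar} with $u'=u$ shows that the derivative of $\delta_t(g)g^{-1}$ at $t=1$ is $y=\int_0^1\xi$, which belongs to $K$. Hence, uniformly in $s$,
\[
\frac1\tau\log\big(G_\tau(s)g^{-1}\big)=v_0+\sum_js_j\zeta_j+O(\tau),\qquad v_0=\sum_j\zeta_j-3dy\in CK .
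\]
If $c_1$ is small and $\tau\le\kappa r$, the error term lies in $\frac12Q$ by \eqref{Qfat}. By Brouwer's fixed point theorem, the left-hand side then takes every value in $v_0+\frac12Q$ as $s$ ranges in $[-1,1]^d$. For small $c_1$, this set contains $v_0+\kappa K$.
\end{proof}

\section{Almost abnormal covectors and their volume}\label{covectors}

In this section curves need not be geodesics.

\begin{definition}\label{bounded}
Let $N\in\N$ and $R\ge1$. A covector $\mu\in\g^*$ is \emph{$(N,R)$-bounded along $\gamma=\gamma_u$} if $|u|\le R$ and there is a partition $\Pi$ of $[0,1]$ into at most $N$ intervals such that
\begin{align}
|\mu(\Ad_{\gamma(t)}b)|&\le R|b| &&\text{for all }t\in[0,1],\ b\in\g_1,\label{A1}\\
|\mu([a,a'])|&\le R &&\text{for all }I\in\Pi,\ a,a'\in U_I.\label{A2}
\end{align}
For $\theta\in(0,1]$, let $\Z_\theta(N,R)\subseteq\G\times\g^*$ be the set of pairs $(\gamma(1)\exp(\theta v),\mu)$ such that $\mu$ is $(N,R)$-bounded along $\gamma$, $|v|\le R$, and $R^{-1}\le\theta|\mu|\le R$. Let $\Z^{\mathbb S}_\theta(N,R)$ be the subset arising from curves with $\gamma(1)\in\sfcc$.
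\end{definition}

Condition \eqref{A2} persists when the partition is refined. The elements of $K_\theta^\circ$ are $(N_0,C)$-bounded along the corresponding geodesic. The key estimate is the following, where $\vol$ denotes outer measure.

\begin{proposition}\label{phase}
For all $N$ and $R$ there is $C$ such that, for every $\theta\in(0,1]$,
\[
\vol\Z_\theta(N,R)\le C\theta^{1-\eta},\qquad \vol\Z^{\mathbb S}_\theta(N,R)\le C\theta^{4/3-\eta}.
\]
\end{proposition}

We need three preparatory lemmas. Let $\Omega$ be the space of $1$-forms on $\R^n$ whose coefficients are polynomials of degree at most $2$. It is invariant under the derivatives $\partial_i$, applied to the coefficients.

\subsection{Reduction to a polynomial map}

The first lemma shows that, on each interval of the partition, $\mu\circ\alpha$ is bounded along the curve after a linear change of variables and the addition of an exact form.

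\begin{lemma}\label{potential}
Let $\mu$ be $(1,R)$-bounded along $\gamma_u$. Then there are a linear map $A\colon\R^n\to\g_1$ with $|A|\le C$, a Lipschitz curve $x\colon[0,1]\to\R^n$ of length at most $1$ with $x(0)=0$ and $u=A\dot x$, and a quadratic form $f$ on $\R^n$ with the following property. The form
\[
\beta=\mu\circ A^*\alpha+\de f\in\Omega
\]
has coefficients bounded by $C|\mu|$ and, for all $s,t\in[0,1]$ and all $i$,
\begin{equation}\label{beta}
|\beta_{x(t)}|\le C,\qquad\Big|\int_s^t(\partial_i\beta)_x(\dot x)\Big|\le C .
\end{equation}
\end{lemma}

\begin{proof}
Put $U=U_{[0,1]}$. Its projection to $\g_1$ is $\{\int\phi u:|\phi|\le1\}$. Let $w_1,\dots,w_l$ be the basis given by Remark~\ref{convex}(a) for this projection, and write $u=\sum_ju_jw_j$. Choose $\tilde w_j\in U$ projecting to $w_j$. Define $\tilde A\colon\R^n\to\g$ by $\tilde Ab=n\sum_{j\le l}b_j\tilde w_j$, and let $A$ and $\sigma$ be its components in $\g_1$ and $\g_2$. Set $x_j(t)=\frac1n\int_0^tu_j$ for $j\le l$, and $x_j=0$ for $j>l$. Then $u=A\dot x$, the length of $x$ is at most $1$, and $\tilde Ab\in CU$ whenever $|b|\le1$.

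Fix $t$ and $b\in\R^n$ with $|b|\le1$. Write
\[
x=x(t),\qquad X=Ax,\qquad B=Ab,\qquad z=\frac12\int_0^t[Ax(s),u(s)]\,\de s .
\]
The vector $\int_0^t\xi\in U$ equals $X+2z$ modulo $\g_3$. Thus $\int_0^t\xi-\tilde Ax\in CU$ equals $2z-\sigma x$ modulo $\g_3$. Apply \eqref{A2} to its bracket with $\tilde Ab$, and to $[\tilde Ax,\tilde Ab]$:
\begin{align}
\mu([2z-\sigma x,B])&=O(1),\label{rel1}\\
\mu\big([X,B]+[\sigma x,B]-[\sigma b,X]\big)&=O(1).\label{rel2}
\end{align}
We have $\Ad_{\gamma(t)}B=B+[X,B]+\frac12[X,[X,B]]+[z,B]$. So \eqref{A1}, at times $0$ and $t$, together with \eqref{rel1} gives
\[
\mu([X,[X,B]])=-2\mu([X,B])-\mu([\sigma x,B])+O(1).
\]
Inserting this in the definition of $\alpha$, and then using \eqref{rel2}, we obtain
\begin{align*}
\mu(\alpha_X(B))&=-\tfrac16\mu([X,B])-\tfrac13\mu([\sigma x,B])+O(1)\\
&=-\tfrac16\mu\big([\sigma x,Ab]+[\sigma b,Ax]\big)+O(1).
\end{align*}
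The main term is symmetric in $x$ and $b$. It equals $-\de f_x(b)$ for $f(x)=\frac16\mu([\sigma x,Ax])$. This proves the first bound in \eqref{beta}, and the bound on the coefficients is clear.

Finally, the formula for $\de\alpha$ gives $\de\beta_x(\dot x,b)=\mu(\Ad_\gamma[u,B])=\frac{\de}{\de t}\mu(\Ad_\gamma B)$. Hence
\[
(\partial_b\beta)_x(\dot x)=\frac{\de}{\de t}\big(\beta_x(b)-\mu(\Ad_\gamma B)\big).
\]
The second bound in \eqref{beta} follows by integration.
\end{proof}

The second lemma encodes the curve by a bounded number of parameters. A plain quadrature formula would not suffice, because \eqref{beta} controls $\partial_i\beta$ only in the mean.

\begin{lemma}\label{quadrature}
For all $k,q\in\N$ there is a polynomial map $\mathcal T\colon\R^D\to\Omega^*$ with the following properties. The dimension $D$, the degree and the coefficients of $\mathcal T$ are bounded in terms of $n$ and $k$ only. For every curve $x$ in $\R^n$ that starts at $0$ and has length at most $1$, there is $p\in[-1,1]^D$ such that:
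\begin{enumerate}
\item[(a)] $\mathcal T(p)(\beta)=\int_x\beta$ for every $\beta\in\Omega$;
\item[(b)] if $\beta$ has coefficients bounded by $q^k$ and satisfies \eqref{beta} with constant $1$, then the gradient of $\mathcal T(\cdot)(\beta)$ at $p$ has norm at most $Cq$.
\end{enumerate}
\end{lemma}

\begin{proof}
Consider words $w$ of length $1\le|w|\le k+1$ in an alphabet with $\dim\Omega+1$ letters, and call \emph{leaves} those of length $k+1$. Let $w|j$ be the prefix of length $j$. The variables are $\lambda_w\in\R$ and $o_w\in\R^n$ for every word, and $v_w\in\R^n$ for every leaf. Define
\[
\mathcal T(p)(\beta)=\sum_{|w|=k+1}\lambda_{w|1}\cdots\lambda_{w|k+1}\;\beta_{x_w}(v_w),\qquad x_w=\sum_{j=1}^{k+1}q^{1-j}o_{w|j}.
\]

Parametrize the curve on $[0,1]$ with $|\dot x|\le1$. For an interval $J$, let $T_J\in\Omega^*$ be the mean value $T_J(\beta)=|J|^{-1}\int_J\beta_x(\dot x)$. We construct intervals $J_w$ of length $q^{-|w|}$, with left end-points $t_w$, starting from $J_\emptyset=[0,1]$.

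If $|w|<k$, divide $J_w$ into $q$ equal parts. Then $T_{J_w}$ is the average of the corresponding $q$ functionals. By Carath\'eodory's theorem, it is a convex combination $\sum_a\lambda_{wa}T_{J_{wa}}$, where $a$ runs over the alphabet and each $J_{wa}$ is one of the parts. If $|w|=k$, the same theorem gives times $t_{wa}\in J_w$ and a convex combination
\[
T_{J_w}(\beta)=\sum_a\lambda_{wa}\,\beta_{x(t_{wa})}(\dot x(t_{wa}))\qquad\text{for all }\beta\in\Omega .
\]
Put $o_{wa}=q^{|w|}(x(t_{wa})-x(t_w))$, and put $v_w=\dot x(t_w)$ for leaves. All the variables lie in $[-1,1]$, and $x_w=x(t_w)$ for every leaf. This gives (a).

Let $\beta$ be as in (b). The derivatives in $\lambda_w$ and $v_w$ are bounded, since $|\beta|\le1$ at every $x_w$. For a leaf $w$, the derivatives in $o_w$ are at most $Cq^{-k}q^k$. If $|w|=j\le k$, the derivative in the $i$-th coordinate of $o_w$ equals
\[
q^{1-j}\lambda_{w|1}\cdots\lambda_{w|j}\,T_{J_w}(\partial_i\beta).
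\]
By \eqref{beta}, its absolute value is at most $q^{1-j}|J_w|^{-1}=q$.
\end{proof}

\subsection{The volume estimate}

Given polynomial maps $F\colon\R^D\to\G$ and $\Phi\colon\R^D\to\R^{D'}$, and $H>0$, let $\Y(F,\Phi,H)$ be the semialgebraic set of pairs $(F(p),\mu)\in\G\times\g^*$ such that $p\in[-1,1]^D$, $\Phi(p)=0$, and
\begin{equation}\label{nearcrit}
\big|\mu\big(\de F_p(\dot p)\,F(p)^{-1}\big)\big|\le H|\dot p|\qquad\text{for all }\dot p\in\ker\de\Phi_p .
\end{equation}

\begin{lemma}\label{symplectic}
We have $\vol\Y(F,\Phi,H)\le CH^d$, where $C$ depends only on $\G$, $D$, $D'$ and the degrees of $F$ and $\Phi$.
\end{lemma}

\begin{proof}
We use three standard facts, see \cite{vdD}. Semialgebraic families of nonempty sets have semialgebraic selections. A semialgebraic map on a subset of $\R^{2d}$ is $C^2$ on an open semialgebraic subset of full measure. The members of a semialgebraic family have a bounded number of connected components.

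Condition \eqref{nearcrit} says that the linear form on its left-hand side agrees on $\ker\de\Phi_p$ with $\dot p\mapsto h\cdot\dot p$, for some $h\in\R^D$ with $|h|\le H$. Select $p$ and $h$ as semialgebraic functions of $(g,\mu)\in\Y(F,\Phi,H)$, of $H$, and of the coefficients of $F$ and $\Phi$. Let $\Y'$ be an open semialgebraic subset of full measure on which they are $C^2$ in $(g,\mu)$. Differentiating $F(p)=g$ and $\Phi(p)=0$, we see that the Liouville form $\vartheta=\mu(\de g\,g^{-1})$ satisfies
\[
\vartheta=\sum_ih_i\,\de p_i\qquad\text{on }\Y'.
\]
The form $(\de\vartheta)^d$ is $\pm d!$ times the volume form of $\G\times\g^*$. On $\Y'$ it is a sum of at most $D^d$ forms
\[
\de h_{i_1}\wedge\de p_{i_1}\wedge\dots\wedge\de h_{i_d}\wedge\de p_{i_d}.
\]
Each is the Jacobian of a map from $\Y'$ to a box of volume $(4H)^d$. The points of a fibre at which this Jacobian is nonzero are isolated in the fibre. Their number is therefore bounded, uniformly in $H$ and in the coefficients. The area formula concludes the proof.
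\end{proof}

\begin{proof}[Proof of Proposition~\ref{phase}]
Write $\Z=\Z_\theta(N,R)$. Fix an integer $k\ge d/\eta$, put $q=\lceil\theta^{-1/k}\rceil$, and let $\mathcal T$ be given by Lemma~\ref{quadrature}.

\emph{Step 1: $\Z$ is contained in a set $\Y(F,\Phi,Cq)$.} For $T\in\Omega^*$, let $x_T\in\R^n$ have coordinates $T(\de x_i)$. For a linear map $A\colon\R^n\to\g_1$, set
\[
E(A,T)=\exp\big(T(A^*\alpha)\big)\exp(Ax_T),
\]
where $T$ is applied componentwise. Consider the polynomial constraints
\begin{equation}\label{constraint}
T(\de f)=f(x_T)\qquad\text{for every quadratic form }f .
\end{equation}
If $T$ is integration along a curve $x$ starting at $0$, then \eqref{constraint} holds, and $E(A,T)$ is the end-point of the curve with control $A\dot x$.

Suppose first that $\mu$ is $(1,R)$-bounded along $\gamma$ and $|\mu|\le R/\theta$. Take $A,x,f,\beta$ from Lemma~\ref{potential} and $p$ from Lemma~\ref{quadrature}, and put $T=\mathcal T(p)$. Then $E(A,T)=\gamma(1)$. A variation $\dot A$ gives, by \eqref{firstvar} and \eqref{A1},
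\[
\mu(\dot EE^{-1})=\int_0^1\mu\big(\Ad_{\gamma}(\dot A\dot x)\big)=O(|\dot A|).
\]
Next let $\dot p$ be a variation that satisfies the linearization of \eqref{constraint}. Denote by $\dot T$ and $\dot x_T$ the induced variations, so that $\dot T(\de f)=\de f_{x_T}(\dot x_T)$. By \eqref{coordinates},
\[
\mu(\dot EE^{-1})=\mu\big(\Ad_{\gamma(1)}A\dot x_T\big)+\dot T(\beta)-\beta_{x(1)}(\dot x_T).
\]
The first and last terms are $O(|\dot p|)$, by \eqref{A1} and \eqref{beta}. The middle term is $O(q|\dot p|)$, by Lemma~\ref{quadrature}(b) applied to $\beta/C$.

For general $N$, define
\[
F=E(A_1,\mathcal T(p_1))\cdots E(A_N,\mathcal T(p_N))\exp(\theta v),
\]
a polynomial map of the variables $A_i,p_i,v$. Let $\Phi$ collect the constraints \eqref{constraint} for all the $\mathcal T(p_i)$. Consider a pair in $\Z$, with partition points $0=t_0<\dots<t_N=1$. The covector $\mu\circ\Ad_{\gamma(t_{i-1})}$ is $(1,C)$-bounded along the arc $\gamma(t_{i-1})^{-1}\gamma|_{[t_{i-1},t_i]}$, reparametrized affinely on $[0,1]$. We choose $A_i$ and $p_i$ for this arc as above. Denoting the $i$-th factor of $F$ by $E_i$, we have
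\[
\dot FF^{-1}=\sum_i\Ad_{\gamma(t_{i-1})}(\dot E_iE_i^{-1})+O(\theta|\dot v|).
\]
Since $\theta|\mu|\le R$, we obtain \eqref{nearcrit} with $H=Cq$. After rescaling the variables by a constant, this proves $\Z\subseteq\Y(F,\Phi,Cq)$. The number of variables, the number of constraints and the degrees are bounded independently of $\theta$.

\emph{Step 2: gaining a factor $\theta$.} By \eqref{A1} at the times $0$ and $1$, the set $\Z$ lies in the semialgebraic set $\Y_0$ of pairs $(g,\mu)\in\Y(F,\Phi,Cq)$ such that
\begin{equation}\label{ends}
|g|\le C,\qquad|\mu|\ge\frac1{R\theta},\qquad|\mu(B)|+|\mu(\Ad_gB)|\le C|B|\quad\text{for all }B\in\g_1 .
\end{equation}
The vectors $X'$, $[X,X']$ and $[X,[X,X']]$, with $X,X'\in\g_1$, span $\g$. Indeed, polarization produces $S(X,Y;Z)=[X,[Y,Z]]+[Y,[X,Z]]$, and the Jacobi identity gives $S(X,Y;Z)-S(X,Z;Y)=3[X,[Y,Z]]$. Finitely many pairs of unit vectors $X,X'$ already suffice. Therefore $\Y_0$ is covered by a bounded number of semialgebraic subsets $\Y_1$ of the following type. There are fixed unit vectors $X,X',Y,Y'\in\g_1$ such that, for all $(g,\mu)\in\Y_1$, each of the polynomials
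\begin{equation}\label{polys}
s\mapsto\mu(\Ad_{\exp(sX)}X'),\qquad s\mapsto\mu(\Ad_{g\exp(sY)}Y')
\end{equation}
has a coefficient of size at least $c/\theta$. Both polynomials have degree at most $2$.

For $a,b\in[0,1]$, consider the volume-preserving map
\[
\Psi_{a,b}(g,\mu)=\big(\exp(aX)\,g\exp(bY),\ \mu\circ\Ad_{\exp(-aX)}\big).
\]
Let $\tilde F=\exp(aX)F\exp(bY)$, with $a$ and $b$ as additional variables. At a point where $F=g$,
\[
\mu\circ\Ad_{\exp(-aX)}\big(\dot{\tilde F}\tilde F^{-1}\big)=\mu(X)\,\dot a+\mu(\dot FF^{-1})+\mu(\Ad_gY)\,\dot b .
\]
By \eqref{ends}, all the sets $\Psi_{a,b}(\Y_1)$ therefore lie in a single set $\tilde\Y=\Y(\tilde F,\Phi,Cq)$.

Fix $(g',\mu')\in\tilde\Y$, and define
\[
P(s)=\mu'(\Ad_{\exp(sX)}X'),\qquad P'(s)=\mu'(\Ad_{g'\exp(sY)}Y').
\]
If $(g',\mu')=\Psi_{a,b}(g,\mu)$ with $(g,\mu)\in\Y_1$, then the polynomials \eqref{polys} are $P(s+a)$ and $P'(s-b)$. Hence $P$ and $P'$ each have a coefficient of size at least $c/\theta$, while $|P(a)|\le C$ and $|P'(-b)|\le C$ by \eqref{ends}. By Lagrange interpolation at three points, these conditions confine each of $a$ and $b$ to a set of measure at most $C\theta^{1/2}$. Fubini's theorem and Lemma~\ref{symplectic} now give
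\[
\vol\Y_1=\int_0^1\!\!\int_0^1\vol\Psi_{a,b}(\Y_1)\,\de a\,\de b\le C\theta\vol\tilde\Y\le C\theta q^d\le C\theta^{1-\eta}.
\]
This proves the first estimate.

\emph{Step 3: restriction to the sphere.} By \eqref{holder}, we have $|d_0-1|\le a$ on $\Z^{\mathbb S}_\theta(N,R)$, with $a=C\theta^{1/3}$. We may assume $a\le1/10$, since otherwise the first estimate suffices. For $t\in[1,2]$, the map $(g,\mu)\mapsto(\delta_tg,\mu\circ\delta_{1/t})$ preserves volume and sends $\Z_\theta(N,R)$ into $\Z_\theta(N,8R)$. Take $t=(1+3a)^j\le2$ with $j\ge0$. This gives at least $c/a$ images of $\Z^{\mathbb S}_\theta(N,R)$, lying in the pairwise disjoint closed sets $\{|d_0-t|\le ta\}$. Hence $\vol\Z^{\mathbb S}_\theta(N,R)\le Ca\vol\Z_\theta(N,8R)$, which is the second estimate.
\end{proof}

\section{Minkowski content and rectifiability of spheres}\label{final}

\subsection{Counting directions and covectors}

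The cones of Proposition~\ref{cone} may point in unrelated directions at nearby points. The next lemma handles all directions at once.

\begin{lemma}\label{count}
For all $N$ and $R$ there is $C$ with the following property. Let $\theta\in(0,1]$, $\varepsilon,\ell\in(0,\theta]$, $\rho,\omega,V>0$, and $\Sigma\subseteq\sfcc$. Suppose that for each $g\in\Sigma$ we are given a horizontal curve ending at $g$ and compact sets $P_g\subseteq R\B\subseteq\g$ and $W_g\subseteq\g^*$ such that:
\begin{enumerate}
\item[(a)] $d_0(\exp(\tau v)g)<1$ for all $v\in P_g+\rho\B$ and $0<\tau\le\ell$;
\item[(b)] every $\mu\in W_g$ is $(N,R)$-bounded along the curve, and $R^{-1}\le\theta|\mu|\le R$;
\item[(c)] $|\mu(v)|\le\omega|\mu|$ for all $v\in P_g$ and $\mu\in W_g$;
\item[(d)] $\vol P_g\cdot\vol W_g\ge V$.
\end{enumerate}
Then
\[
\vol\Nb_\varepsilon(\Sigma)\le C\varepsilon\,\frac{\omega\,\theta^{4/3-\eta}}{\rho\,\ell\,V}.
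\]
\end{lemma}

\begin{proof}
Every compact subset of $\Nb_\varepsilon(\Sigma)$ lies in the $\varepsilon$-neighbourhood of a finite subset of $\Sigma$. So we may assume that $\Sigma$ is finite, and then all the sets below are measurable. Put
\[
E_{v,\mu}=\Nb_\varepsilon(\{g\in\Sigma:v\in P_g,\ \mu\in W_g\}),\qquad E_\mu=\Nb_{C\theta}(\{g\in\Sigma:\mu\in W_g\}),
\]
with $C$ so large that $\exp(\tau v)E_{v,\mu}\subseteq E_\mu$ for $0\le\tau\le\ell$.

Suppose that $p$ and $\exp(\tau v)p$ both belong to $E_{v,\mu}$, with $0<\tau\le\ell$. Then there are $g,g'\in\Sigma$ with $v\in P_g$ and $g'=\exp(\tau v+O(\varepsilon))g$. Since $d_0(g')=1$, assumption (a) forces $\tau\le C\varepsilon/\rho$. Thus every point belongs to $\exp(\tau v)E_{v,\mu}$ only for a set of $\tau\in[0,\ell]$ of diameter at most $C\varepsilon/\rho$. Left translations preserve volume, so integration in $\tau$ gives
\[
\ell\vol E_{v,\mu}\le C\,\frac\varepsilon\rho\,\vol E_\mu .
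\]
For fixed $\mu$, by (c), the set $E_{v,\mu}$ is empty unless $v$ lies in a slab of $R\B$ of volume at most $C\omega$. By (b), the set $\{(p,\mu):p\in E_\mu\}$ is contained in $\Z^{\mathbb S}_\theta(N,C)$. Using (d) and then Proposition~\ref{phase}, we conclude that
\[
V\vol\Nb_\varepsilon(\Sigma)\le\iint\vol E_{v,\mu}\,\de v\,\de\mu\le C\,\frac{\varepsilon\omega}{\rho\ell}\int\vol E_\mu\,\de\mu\le C\,\frac{\varepsilon\omega}{\rho\ell}\,\theta^{4/3-\eta}.\qedhere
\]
\end{proof}

\subsection{Final proofs}

\begin{proof}[Proof of Theorem~\ref{main}]
Put $\theta_j=2^{-j}$, and fix $j_0\ge3$ with $\theta_{j_0}\le\theta_0$. For each $g\in\sfcc$, fix a unit-speed geodesic ending at $g$ and the bodies $K_{\theta_j}$, $j\ge j_0$, of Section~\ref{cones}. Let $j(g)$ be the least $j\ge j_0$ such that $K_{\theta_j}\supseteq\theta_j\B$, with $j(g)=\infty$ if there is none. By separation,
\begin{equation}\label{long}
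j_0\le j<j(g)\quad\Longrightarrow\quad K_{\theta_j}^\circ\text{ contains a covector of norm }1/\theta_j .
\end{equation}
It is enough to prove (i) for $\varepsilon=\theta_i$ with $i\ge j_0$.

\emph{Points with $j(g)>i$.} Let $\mu_0$ be given by \eqref{long} for $j=i$. The set $[\frac12,1]\mu_0+\frac14\B$ has volume at least $c/\varepsilon$. Its elements are $(N_0,C)$-bounded along the geodesic and have norm comparable to $1/\varepsilon$. Hence the fibre of $\Z^{\mathbb S}_\varepsilon(N_0,C)$ over any point within distance $\varepsilon$ of $g$ contains this set. By Fubini's theorem and Proposition~\ref{phase},
\begin{equation}\label{tail}
\vol\Nb_\varepsilon(\{g:j(g)>i\})\le C\varepsilon^{7/3-\eta}\le C\varepsilon^2 .
\end{equation}

\emph{Points with $j(g)=j\le i$.} Write $\theta=\theta_j\ge\varepsilon$ and $K=K_\theta$, and let $r\ge\theta$ be the inradius of $K$. Take $\kappa$ and $v_0$ from Proposition~\ref{cone}, and put
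\[
P_g=v_0+\tfrac\kappa2K\subseteq CK .
\]
Assumption (a) of Lemma~\ref{count} holds whenever $\rho\le\kappa r/2$ and $\ell\le\kappa r$.

If $j=j_0$, then $\kappa$ and $r$ are bounded below by constants. Lemma~\ref{count}, with scale $1$ and $W_g=\{1\le|\mu|\le2\}$, bounds the volume of the $\varepsilon$-neighbourhood of these points by $C\varepsilon$. For $j>j_0$ we distinguish two cases. In both, $W_g$ is a translate of a fixed multiple of $K^\circ$, so Remark~\ref{convex}(c) allows us to take $V=c\kappa^d$.

\emph{Case 1: $r\le\theta^{1/6}$.} Group the points according to the dyadic number $r'\in[\theta,\theta^{1/6}]$ with $r'\le r<2r'$. Let $\mu_1$ be a longest element of $K^\circ$, so that $|\mu_1|=1/r$. Put
\[
W_g=\tfrac12\mu_1+\tfrac14K^\circ\subseteq K^\circ .
\]
For $\mu\in W_g$ and $v\in P_g$, we have $1/(4r)\le|\mu|\le1/r$ and $|\mu(v)|\le C$. We apply Lemma~\ref{count} at the scale $r'$, with
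\[
\ell=\kappa r',\qquad\rho=\kappa r'/2,\qquad\omega=Cr'.
\]
It gives the bound $C\varepsilon\kappa^{-d-2}(r')^{1/3-\eta}$. Summing over $r'$, we obtain at most $C\varepsilon\kappa^{-d-2}\theta^{1/18-\eta}$.

\emph{Case 2: $r>\theta^{1/6}$.} By \eqref{long}, there is $\mu_0\in K_{2\theta}^\circ$ with $|\mu_0|=1/(2\theta)$. Put $W_g=\mu_0+K^\circ$. Since $K^\circ\subseteq\theta^{-1/6}\B$, the elements of $W_g$ have norm comparable to $1/\theta$. They are $(2N_0,C)$-bounded along the geodesic, with respect to the common refinement of $\Pi_\theta$ and $\Pi_{2\theta}$. We apply Lemma~\ref{count} at the scale $\theta$, with
\[
\ell=\kappa\theta,\qquad\rho=\kappa\theta^{1/6}/2,\qquad\omega=C.
\]
It gives the bound $C\varepsilon\kappa^{-d-2}\theta^{1/6-\eta}$.

By the choice of $\eta$, we have $\kappa^{-d-2}\theta^{-\eta}=C\theta^{-1/36}$. In both cases the bound is therefore at most $C\varepsilon\theta^{1/36}$. Together with \eqref{tail}, this yields
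\[
\vol\Nb_\varepsilon(\sfcc)\le C\varepsilon^2+C\varepsilon+C\varepsilon\sum_{j>j_0}2^{-j/36}\le C\varepsilon .
\]
A maximal $\varepsilon$-separated subset of $\sfcc$ thus has at most $C\varepsilon^{1-d}$ points, and $\mathcal H^{d-1}(\sfcc)\le C$. This proves (i).

We turn to (ii). Since \eqref{tail} holds for every $i$, the set $\{j(g)=\infty\}$ has Hausdorff dimension at most $d-2$. For $v$ in a countable dense subset of $\g$ and $m\in\N$, let $S_{v,m}$ be the set of $g\in\sfcc$ such that
\[
d_0(\exp(\tau v')g)<1\qquad\text{whenever }|v'-v|\le1/m\text{ and }0<\tau\le1/m .
\]
By Proposition~\ref{cone}, these countably many sets cover $\{j(g)<\infty\}$. Fix $g_*\in S_{v,m}$. There is a truncated open Euclidean cone $\Gamma$ with vertex $0$ such that, for every $g$ close to $g_*$, the set $g+\Gamma$ consists of points $\exp(\tau v')g$ as above. Hence no two points of $S_{v,m}$ close to $g_*$ differ by an element of $\Gamma$. This means that, near $g_*$, the set $S_{v,m}$ lies in a Lipschitz graph over the hyperplane orthogonal to the axis of $\Gamma$. Statement (ii) follows, and (i) and (ii) together give the Euclidean rectifiability of $\sfcc$.
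\end{proof}

\begin{proof}[Proof of Corollary~\ref{BV}]
The case $d=1$ is trivial. The boundary of $\{d_0<t\}$ is contained in $\delta_t(\sfcc)$. By Theorem~\ref{main}, its $\mathcal H^{d-1}$-measure is bounded uniformly for $t$ in bounded intervals. The perimeter of a set is at most the $\mathcal H^{d-1}$-measure of its boundary, see \cite[4.5.6 and 4.5.11]{Federer}. The coarea formula for functions of bounded variation gives the claim about $d_0$.
\end{proof}

\end{document}
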